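\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A Short Hardness Proof for Unique Assembly Verification\\ in Two-Handed Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Unique Assembly Verification (UAV) problem is to decide whether a set of tiles builds a given assembly and nothing else. Caballero, Gomez, Schweller, and Wylie proved that UAV is coNP-complete in the two-dimensional 2-Handed Assembly Model (2HAM) at temperature $\tau=2$. Their reduction starts from a specially restricted form of planar satisfiability and evaluates the formula with a self-assembling circuit of AND, OR, and fan-out gates.

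This paper gives a short proof of the same theorem. We reduce from ordinary Monotone Planar 3-SAT and string the gadgets in series along two interlocking spirals, so no circuit is needed. There are two gadgets: a cycle and a ladder. The reduction also shows that UAV is coNP-complete at every fixed $\tau\ge2$ when the target is fully connected and its bond graph has treewidth two.
\end{abstract}

\section{Introduction}

Anyone who designs a tile system needs to know whether it builds the intended structure and no other. This is the Unique Assembly Verification (UAV) problem. Its difficulty depends on the model. In Winfree's abstract Tile Assembly Model~\cite{Winfree}, tiles join a seed one at a time, and UAV is solvable in polynomial time~\cite{Adleman}. In the Two-Handed Assembly Model (2HAM)~\cite{Cannon}, two large assemblies may join each other, and a verifier must account for exponentially many possible pairs.

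\paragraph{Previous work on UAV.}
Cannon et al.~\cite{Cannon} showed that UAV in the 2HAM is in coNP, and that it is coNP-hard in three dimensions. Doty~\cite{Doty} gave fast algorithms for producibility and for UAV at temperature $1$. Schweller, Winslow, and Wylie~\cite{SWW} proved hardness in two dimensions when the temperature is part of the input.

The planar case at constant temperature was settled by Caballero, Gomez, Schweller, and Wylie~\cite{CGSW}. They evaluate the positive and the negative clauses of a formula with two planar monotone circuits. The result of each nested clause has to be passed out through the clause enclosing it. To make this possible they reduce from Monotone Planar 3-SAT with Neighboring Variable Pairs, whose hardness is a separate theorem of Agarwal et al.~\cite{AAGH}. They then build variable gadgets, wires, AND, OR, and fan-out gates, and several kinds of clauses, and must control backward growth through these parts.

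\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Target} & \textbf{Dim.} & \textbf{Temperature} & \textbf{Complexity} & \textbf{Reference}\\ \hline
General & 2 & 1 & P & \cite{Cannon,Doty}\\
General & 3 & 2 & coNP-complete & \cite{Cannon}\\
General & 2 & input & coNP-complete & \cite{SWW}\\
Tree-bonded & 2 & input & P & \cite{CGSW}\\ \hline
General & 2 & 2 & coNP-complete & \cite{CGSW}; Thm.~\ref{thm:main}\\
Fully connected, treewidth 2 & 2 & fixed $\tau\ge2$ & coNP-complete & Thm.~\ref{thm:full}\\ \hline
\end{tabular}
\caption{The complexity of UAV in the 2HAM. The last two rows are proved here.}
\label{tab:results}
\end{table}

\paragraph{Our Contributions.}
We reprove the theorem of~\cite{CGSW} in the same model: two dimensions, temperature $2$, and single tiles as initial assemblies. The only outside result the proof uses is the NP-completeness of Monotone Planar 3-SAT~\cite{dBK}. The simplification comes from connecting all gadgets in series. An assembly that contains both ends of a chain must get through every gadget on it, so the conjunction of the clauses costs nothing and their nesting plays no role. The reduction extends easily to fully connected targets, a case listed as open in~\cite{CGSW} (see Table~\ref{tab:results}).

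Several ingredients come from earlier work. The plan of building two pieces that attach by two weak glues unless they overlap is that of~\cite{Cannon,CGSW}. Routing two paths so that they take alternate grid lines of a planar formula, with a copying gadget wherever a path crosses an edge, is the layout Pilz~\cite{Pilz} used for Linked Planar 3-SAT. Two connected sets that compete for shared vertices also drive the reductions of Gray et al.~\cite{Gray}. The two lemmas of Section~\ref{sec:defs} are known, and we include their short proofs.

\paragraph{Overview.}
Section~\ref{sec:defs} fixes the model and gives the two general lemmas. Section~\ref{sec:hard} contains the reduction and the main theorem. Section~\ref{sec:full} treats restricted targets, and Section~\ref{sec:conc} concludes.

\section{Definitions}\label{sec:defs}

We use the model of~\cite{CGSW}.

\paragraph{Tiles and configurations.}
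A \emph{tile} is a unit square that cannot rotate and has a \emph{glue} on each face. Two abutting glues bind with a non-negative integer \emph{strength}. A \emph{configuration} places finitely many tiles at distinct points of $\mathbb Z^2$. Two configurations are \emph{disjoint} if they occupy no common point. The \emph{strength between} them is then the total strength of the glue pairs along which they abut.

\paragraph{Bond graphs and stability.}
The \emph{bond graph} of a configuration has the tiles as vertices and the abutting glue pairs of positive strength as weighted edges. The configuration is \emph{$\tau$-stable} if every cut of this graph has weight at least $\tau$. Thus the union of two disjoint $\tau$-stable configurations is $\tau$-stable exactly when the strength between them is at least $\tau$.

\paragraph{Assemblies.}
An \emph{assembly} $A$ is a configuration up to translation, and $|A|$ is its number of tiles. We call $B$ a \emph{subassembly} of $A$ if some configuration of $B$ is contained in some configuration of $A$.

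\paragraph{Two-handed assembly.}
A 2HAM system $\Gamma=(T,\tau)$ consists of a finite set $T$ of tile types and a positive integer temperature $\tau$. A configuration, or its assembly, is \emph{producible} if it is a single tile from $T$, or a union of two disjoint producible configurations with strength at least $\tau$ between them. A producible assembly is \emph{terminal} if no producible assembly can attach to it in this way.

\paragraph{Unique assembly.}
The system $\Gamma$ \emph{uniquely produces} $A$ if $A$ is its only terminal assembly and every producible assembly is a subassembly of $A$.

\begin{problem}[Unique Assembly Verification]
\textbf{Input:} A system $\Gamma$ and a target assembly $A$. \textbf{Output:} Whether $\Gamma$ uniquely produces $A$.
\end{problem}

\begin{definition}[Rogue Assembly]
A \emph{rogue assembly} is a producible assembly that is not a subassembly of the target.
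\end{definition}

The first lemma restates Doty's greedy test for producibility~\cite{Doty}. The second collects observations from~\cite{Doty,CGSW}.

\begin{lemma}\label{lem:partition}
A configuration $X$ of tiles from $T$ is not producible if and only if it has a partition into two or more nonempty parts such that the strength between any two parts is less than $\tau$. Producibility can be decided in polynomial time.
\end{lemma}

\begin{proof}
Given such a partition, every producible $Y\subseteq X$ lies within one part, by induction on its size. Indeed, the two configurations that form $Y$ each lie within a part, and they bind too strongly to lie in different parts. So $X$ is not producible.

Conversely, start with single tiles as parts, and merge two parts whenever the strength between them is at least $\tau$. Every part stays producible. In polynomial time we reach either the single part $X$ or a partition as stated.
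\end{proof}

\begin{lemma}\label{lem:rogue}
The system $\Gamma$ uniquely produces $A$ if and only if $A$ is producible and there is no rogue assembly. A smallest rogue assembly is a single tile or is formed from two producible subassemblies of $A$.
\end{lemma}

\begin{proof}
The second sentence follows from minimality, and ``only if'' is the definition. Suppose that $A$ is producible and there is no rogue assembly. Then $A$ is terminal, since any attachment to it would give a rogue assembly.

Any other producible assembly can be placed as a proper subset $X$ of a configuration $\tilde A$ of $A$. Choose a smallest producible $Y\subseteq\tilde A$ that meets $X$ without being contained in $X$. One exists, because $\tilde A$ qualifies. By minimality, of the two configurations that form $Y$, one lies inside $X$ and the other is disjoint from $X$. The latter can attach to $X$, so $X$ is not terminal.
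\end{proof}

\section{Unique Assembly Verification Hardness}\label{sec:hard}

We reduce from the following problem, which de Berg and Khosravi~\cite{dBK} proved NP-complete.

\begin{problem}[Monotone Planar 3-SAT]
\textbf{Input:} A CNF formula $\phi$ in which each clause has at most three literals, all positive or all negative, together with a drawing of the following kind. The variables are horizontal segments on one line. Positive clauses are horizontal segments above that line, and negative clauses are horizontal segments below it. Each occurrence of a variable in a clause is a vertical segment between the two, called a \emph{leg}. Segments meet only where a leg ends on its variable or its clause. \textbf{Output:} Whether $\phi$ is satisfiable.
\end{problem}

The drawings in~\cite{dBK} use rectangles, which we flatten to segments. After replacing coordinates by their ranks, all endpoints lie in $\{1,\dots,w\}\times\{1,\dots,h\}$, where $w$ and $h\ge2$ are at most linear in the size of $\phi$.

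\subsection{Overview}

We lay one track of tiles along each row of the drawing. The odd tracks are chained into one spiral and the even tracks into another. The spirals can bind to each other only by using two weak glues, one at each end, so each must be assembled from end to end. To get through a gadget, a spiral needs at least one of that gadget's \emph{detours}. Detours are labeled with literals, and those that collide have opposite labels. Hence the spirals can be completed without overlap exactly when $\phi$ is satisfiable. In the target they sit side by side, so interlocked spirals form a rogue assembly.

Throughout this section $\tau=2$. A \emph{strong} bond has strength $2$ and a \emph{weak} bond has strength $1$. Every tile we place has its own type. Every bond has its own glue, which appears on the two faces concerned and binds only to itself. All other faces are inert, so adjacent tiles are bonded only where we say so.

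\subsection{Tracks and Spirals}

Let $W=3w+3$. For $1\le r\le h$, \emph{track $r$} is the strongly bonded path of tiles from $(0,2r)$ to $(W,2r)$. For $r\le h-2$, join the right end of track $r$ to the left end of track $r+2$ by the strongly bonded \emph{return path} with corners
\[
(W,2r),\ (W+r,2r),\ (W+r,-r),\ (-r,-r),\ (-r,2r+4),\ (0,2r+4).
\]
A return path meets the region $[0,W]\times[0,\infty)$ only at its ends. The return paths are also pairwise disjoint. Path $r$ lies in the rectangle $[-r,W+r]\times[-r,2r+4]$. A path $s>r$ can meet this rectangle only in its first segment, which runs above the right-hand part of path $r$.

This gives two paths: the \emph{spiral} $S_1$ through the odd tracks and the \emph{spiral} $S_0$ through the even tracks (Figure~\ref{fig:spirals}). Extend track $1$ by a strongly bonded tile at $(0,3)$, and track $h-1$ by a strongly bonded tile at $(W,2h-1)$. Place a weak glue $\alpha$ on the abutting faces of $(0,3)$ and $(0,4)$, and a weak glue $\beta$ on the abutting faces of $(W,2h-1)$ and $(W,2h)$. Each spiral now runs from a tile carrying $\alpha$ to a tile carrying $\beta$, crossing each of its tracks from left to right. We call these two tiles its \emph{ends}.

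\begin{figure}[ht]
\centering
\begin{minipage}{0.45\textwidth}
\begin{verbatim}
+------- track 4 ------o
|                      :  beta
|  +---- track 3 ------o
|  |
|  |  o- track 2 ------------+
|  |  :  alpha               |
|  |  o- track 1 ---------+  |
|  |                      |  |
|  +----------------------+  |
+----------------------------+
\end{verbatim}
\end{minipage}
\caption{The two spirals for $h=4$, before gadgets are inserted.}
\label{fig:spirals}
\end{figure}

\subsection{Variable and Clause Gadgets}

We now insert gadgets into the tracks (Figure~\ref{fig:gadgets}). The \emph{upper detour} on columns $[a,b]$ of track $r$ is the strongly bonded row of tiles $(a,2r+1),\dots,(b,2r+1)$, with its first and last tiles strongly bonded to $(a,2r)$ and $(b,2r)$. The \emph{lower detour} is the same at height $2r-1$.

Row $r$ of the drawing meets the formula in pairwise disjoint intervals $[i,j]$. Each is a variable, a clause, or a point ($i=j$) in the interior of a leg. For each of them we put a gadget on columns $[a,b]=[3i,3j+2]$ of track $r$.

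\paragraph{Switches.}
A variable $x$, or an interior point of a leg of $x$, becomes a \emph{switch}. Remove the track tiles strictly between columns $a$ and $b$, and add both detours on $[a,b]$. Label the lower detour $x$ and the upper detour $\lnot x$.

\paragraph{Ladders.}
A positive clause becomes a \emph{ladder}.
\begin{itemize}\setlength\itemsep{0em}
\item The track tiles in columns $a+1,\dots,b$ are its \emph{teeth}. Make the bonds between consecutive teeth weak, and remove the bond between $(a,2r)$ and the first tooth.
\item Add a strongly bonded row $(a,2r+1),\dots,(b,2r+1)$, the \emph{spine}. Bond its first tile strongly to $(a,2r)$, and each other tile weakly to the tooth below it.
\item For each leg from a variable $x$ that ends at $(\ell,r)$, add the lower detour on $[3\ell+1,3\ell+2]$ and label it $x$.
\end{itemize}
A negative clause becomes the mirror image, with the spine below the track and an upper detour labeled $\lnot x$ for each leg from a variable $x$.

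\begin{figure}[ht]
\centering
\begin{minipage}{0.9\textwidth}
\begin{verbatim}
      not x
    o---o---o           o---o---o---o---o---o---o---o---o
    |       |           |   :   :   :   :   :   :   :   :
o---o       o---o   o---o   o...o...o...o...o...o...o...o---o
    |       |               |   |       |   |       |   |
    o---o---o               o---o       o---o       o---o
        x                     x           y           z
\end{verbatim}
\end{minipage}
\caption{A switch for $x$ (left) and the ladder for $x\lor y\lor z$ (right). Each \texttt{o} is a tile. Solid bonds are strong and dotted bonds are weak.}
\label{fig:gadgets}
\end{figure}

From now on $S_0$ and $S_1$ include their gadgets. Gadgets on one track use disjoint columns, and each stays within distance $1$ of its track. So each spiral is a configuration, and the two spirals can overlap only in gadgets on consecutive tracks.

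\begin{lemma}\label{lem:overlap}
Consider two consecutive gadgets along a leg of $x$. The lower gadget has an upper detour labeled $\lnot x$ that overlaps a lower detour, labeled $x$, of the upper gadget. For a ladder this is the detour of that leg. The spirals have no other overlaps.
\end{lemma}

\begin{proof}
If the leg contains $(\ell,r)$ and $(\ell,r+1)$, both detours occupy $(3\ell+1,2r+1)$.

Conversely, suppose gadgets on tracks $r$ and $r+1$ both occupy $(c,2r+1)$, and let $\ell=\lfloor c/3\rfloor$. By symmetry, assume row $r+1$ is above the variables. The upper gadget is then a switch on a leg or the ladder of a positive clause. In either case its tile at $(c,2r+1)$ lies in the lower detour of a leg that runs from $(\ell,r+1)$ down through $(\ell,r)$. The drawing has no crossings, so the other gadget is the switch of this leg or of its variable. Its tile at $(c,2r+1)$ lies in its upper detour.
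\end{proof}

\subsection{The Target Assembly}

Choose $\vec v$ so that a leftmost tile of $S_0+\vec v$ is immediately east of a rightmost tile of $S_1$. Join these two tiles, neither of which lies in a gadget, by a strong bond. Let
\[
\tilde A=S_1\cup(S_0+\vec v),
\]
let $A$ be its assembly, and let $\Gamma=(T,2)$, where $T$ is the set of tile types in $A$. In $\tilde A$ the spirals use disjoint columns, so $\vec v\ne\vec 0$ and the glues $\alpha$ and $\beta$ are unmatched. There are $\mathcal O(h(w+h))$ tiles, and the construction takes polynomial time.

\begin{lemma}\label{lem:chain}
Let $S$ be either spiral, in its position in $\tilde A$.
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] If detours are deleted from $S$ and every gadget keeps at least one, the result is producible. In particular, both spirals are producible, and hence so is $A$.
\item[(b)] If $X\subseteq\tilde A$ is producible and contains both ends of $S$, then $X$ contains an entire detour of every gadget of $S$.
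\end{enumerate}
\end{lemma}

\begin{proof}
(a) Partition the remaining tiles so that the strength between any two parts is at most $1$. By Lemma~\ref{lem:partition}, it suffices to show that there is only one part. Strongly bonded tiles share a part. In a ladder, the two teeth joined by a kept detour therefore share a part. They have two weak bonds to the spine, so this is the spine's part. A tooth next to a tooth in the spine's part has two weak bonds to that part, so it belongs to it too. Thus every bond lies within a part. The remaining bond graph is connected, so there is one part.

(b) Suppose $X$ misses a tile from each detour of some gadget of $S$. Delete one such tile per detour from $\tilde A$, cut the weak bonds of this gadget, and consider the connected pieces that remain. The gadgets of $S$ lie in series, and the other spiral hangs from $S$ by a single bond. So a switch leaves two pieces with no bond between them, each containing one end of $S$. A ladder leaves one piece for the spine, which contains the $\alpha$ end, and one piece for each tooth, the last of which contains the $\beta$ end. Any two of these pieces share at most one weak bond. In both cases the pieces partition $X$ as in Lemma~\ref{lem:partition}, so $X$ is not producible.
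\end{proof}

\subsection{Rogue Assemblies}

\begin{lemma}\label{lem:sat}
The instance $(\Gamma,A)$ has a rogue assembly if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, delete from $S_0$ and $S_1$ every detour whose label is false. Each gadget keeps a detour, so both results are producible by Lemma~\ref{lem:chain}(a). They are disjoint by Lemma~\ref{lem:overlap}, and they attach by $\alpha$ and $\beta$. The union is a rogue assembly, because the two tiles carrying $\alpha$ are bonded in it but not in $A$.

Conversely, take a smallest rogue assembly. Every tile type occurs in $A$, so by Lemma~\ref{lem:rogue} it is a disjoint union $X\cup(Y+\vec u)$, where $X,Y\subseteq\tilde A$ are producible and the strength between $X$ and $Y+\vec u$ is at least $2$. We have $\vec u\neq\vec0$, since otherwise the union lies in $\tilde A$.

Each glue other than $\alpha$ and $\beta$ appears only on two faces that abut in $\tilde A$, so it cannot bind $X$ to $Y+\vec u$. Each of $\alpha$ and $\beta$ can bind in only two ways: with $\vec u=-\vec v$ and its $S_1$ tile in $X$, or with $\vec u=\vec v$ and its $S_1$ tile in $Y$. Exchanging $X$ and $Y$ if necessary, assume $\vec u=-\vec v$, which excludes the second way. Both weak glues are needed. So $X$ contains both ends of $S_1$, and $Y-\vec v$ contains both ends of $S_0$.

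Call a detour of $S_1$ \emph{present} if it lies in $X$, and a detour of $S_0$ \emph{present} if it lies in $Y-\vec v$. Every gadget has a present detour by Lemma~\ref{lem:chain}(b). Two overlapping detours are never both present, since $X$ and $Y-\vec v$ are disjoint. Set a variable $x$ to true if the lower detour of the switch on its own segment is present, and to false otherwise.

A positive clause has a present detour, belonging to a leg of some variable $x$. Walk down that leg. By Lemma~\ref{lem:overlap}, each switch we meet has its upper detour blocked, so its lower detour is present and blocks the next switch. The last switch is that of the variable, so $x$ is true. For a negative clause, walk up the leg of a present detour. Each switch has its lower detour blocked and hence its upper detour present, so the variable is false. Thus every clause is satisfied.
\end{proof}

\begin{theorem}\label{thm:main}
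UAV in the two-dimensional 2HAM at temperature $\tau=2$ is coNP-complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rogue}, an instance is false exactly when its target $A$ is not producible or it has a rogue assembly with at most $2|A|$ tiles. The first condition, and a guessed witness for the second, can be checked in polynomial time using Lemma~\ref{lem:partition}. So UAV is in coNP.

In the instance built from $\phi$, the target is producible by Lemma~\ref{lem:chain}(a). By Lemmas~\ref{lem:rogue} and~\ref{lem:sat}, $\Gamma$ uniquely produces $A$ if and only if $\phi$ is unsatisfiable. So UAV is coNP-hard.
\end{proof}

\section{Verification of Fully Connected Assemblies}\label{sec:full}

An assembly is \emph{fully connected} if every two adjacent tiles are bonded. Caballero et al.~\cite{CGSW} solve UAV in polynomial time when the bond graph of the target is a tree, and ask about fully connected targets. Spreading out our construction answers this question.

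\begin{theorem}\label{thm:full}
For every fixed $\tau\ge2$, UAV is coNP-complete even when the target is fully connected and its bond graph has treewidth at most two.
\end{theorem}

\begin{proof}
The proof of membership holds for every $\tau$. For hardness, give strong bonds strength $\tau$ and weak bonds strength $\tau-1$. Section~\ref{sec:hard} used only that one strong bond or two weak bonds reach the temperature, while one weak bond does not. This remains true.

Move each tile of $\tilde A$ from $p$ to $2p$, and replace $\vec v$ by $2\vec v$. For each bond between $p$ and its north or east neighbor $q$, add a \emph{connector} tile at $p+q$. Bond it strongly to the tile from $p$, and with the old strength to the tile from $q$. Also bond a connector strongly to the north face of each of the two tiles that carried $\alpha$ or $\beta$ there, and move that glue to the connector's north face. As before, all types are distinct and all bonds have their own glues.

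Points with two odd coordinates are empty, and so are the points north of the last two connectors. Hence the new target is fully connected. Every block of the old bond graph is an edge, a cycle, or a ladder with its detours, so that graph is outerplanar and has treewidth at most two. Subdividing edges and adding two leaves preserves this bound.

In Lemma~\ref{lem:chain}(a), delete with each detour the connectors of its bonds. Every remaining connector shares a part with the old tile to its south or west, so the proof is unchanged. In Lemma~\ref{lem:chain}(b), count a detour as contained in $X$ when all its old tiles are. The pieces in that proof again share at most one weak bond. Finally, two kept connectors can coincide only if the kept old tiles to their south or west coincide. So the spirals obtained from a satisfying assignment remain disjoint, and the proof of Lemma~\ref{lem:sat} applies.
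\end{proof}

\section{Conclusion}\label{sec:conc}

The hardness of UAV in the planar 2HAM at temperature $2$ needs no logic circuit. Two chains of cycles and ladders suffice, provided they are wound so that they can block each other. Treewidth two is the least value at which the problem can be hard unless $\mathrm{P}=\mathrm{NP}$, given the algorithm for trees in~\cite{CGSW}.

\paragraph{Future Work.}
The reduction leaves two questions of~\cite{CGSW} untouched.
\begin{itemize}
\item It uses one tile type per tile of the target. How hard is UAV when the tile set is much smaller than the target?
\item Each ladder is crossed by attaching a piece of several tiles to its spine. Is UAV still hard if only one attachment may join two assemblies that both have more than one tile?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{Adleman}
L.~Adleman, Q.~Cheng, A.~Goel, M.-D.~Huang, D.~Kempe, P.~Moisset de Espan\'es, and P.~W.~K.~Rothemund, \emph{Combinatorial optimization problems in self-assembly}, STOC 2002.

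\bibitem{AAGH}
P.~K.~Agarwal, B.~Aronov, T.~Geft, and D.~Halperin, \emph{On two-handed planar assembly partitioning with connectivity constraints}, SODA 2021. arXiv:2009.12369.

\bibitem{dBK}
M.~de Berg and A.~Khosravi, \emph{Optimal binary space partitions in the plane}, COCOON 2010, 216--225.

\bibitem{CGSW}
D.~Caballero, T.~Gomez, R.~Schweller, and T.~Wylie, \emph{Unique assembly verification in two-handed self-assembly}, ICALP 2022; Algorithmica (2023). arXiv:2112.05070.

\bibitem{Cannon}
S.~Cannon, E.~D.~Demaine, M.~L.~Demaine, S.~Eisenstat, M.~J.~Patitz, R.~Schweller, S.~M.~Summers, and A.~Winslow, \emph{Two hands are better than one (up to constant factors): Self-assembly in the 2HAM vs.\ aTAM}, STACS 2013. arXiv:1201.1650.

\bibitem{Doty}
D.~Doty, \emph{Producibility in hierarchical self-assembly}, Natural Computing \textbf{15} (2016). arXiv:1304.7804.

\bibitem{Gray}
C.~Gray, F.~Kammer, M.~L\"offler, and R.~I.~Silveira, \emph{Removing local extrema from imprecise terrains}, Computational Geometry \textbf{45} (2012). arXiv:1002.2580.

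\bibitem{Pilz}
A.~Pilz, \emph{Planar 3-SAT with a clause/variable cycle}, Discrete Mathematics and Theoretical Computer Science \textbf{21}:3 (2019), no.~18. arXiv:1710.07476.

\bibitem{SWW}
R.~Schweller, A.~Winslow, and T.~Wylie, \emph{Complexities for high-temperature two-handed tile self-assembly}, DNA Computing and Molecular Programming, 2017.

\bibitem{Winfree}
E.~Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
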